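\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Orthogonality relations and the GUE hypothesis]
{Orthogonality relations for the logarithmic derivative of the Riemann zeta-function and the GUE hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann Hypothesis and fix $a>0$. To each partition we attach a polynomial in $\zeta'/\zeta$ and its derivatives at $\frac12+\frac{a}{\log T}+it$. We prove that the full GUE hypothesis for the zeros of zeta is equivalent to a family of orthogonality relations among these polynomials. The relations prescribe no main terms, and those for hook partitions already imply the Pair Correlation Conjecture. Under either hypothesis we obtain, for every positive integer $K$ and every $a>0$, a closed formula for
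\[
\lim_{T\to\infty}\frac{1}{T(\log T)^{2K}}\int_T^{2T}\left|\frac{\zeta'}{\zeta}\left(\frac12+\frac a{\log T}+it\right)\right|^{2K}dt .
\]
These moments remain asymptotically Gaussian up to $K\sim a^2/16$, and we determine the transition that follows.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann Hypothesis (RH) is assumed in all that follows.\footnote{A proof of RH has recently been announced~\cite{Al}. We keep it as a hypothesis.} Put
\[
\mathcal I_K(a,T)=\int_T^{2T}\left|\frac{\zeta'}{\zeta}(s)\right|^{2K}dt,\qquad s=\frac12+\frac a{\log T}+it .
\]
Goldston, Gonek and Montgomery~\cite{GGM} showed that Montgomery's Pair Correlation Conjecture holds if and only if
\begin{equation}\label{eq ggm}
\int_1^T\left|\frac{\zeta'}{\zeta}(s)\right|^{2}dt\sim\frac{1-e^{-2a}}{4a^2}\,T(\log T)^2\qquad\text{for every fixed }a>0 .
\end{equation}
Higher moments were connected with higher correlations of zeros by Farmer~\cite{Fa} and by Farmer, Gonek, Lee and Lester~\cite{FGLL}. The two extreme ranges of $a$ are understood. When $a\to\infty$ slowly, $\zeta'/\zeta(s)$ is Gaussian (Lester~\cite{Le}; see Ye~\cite{Ye} for recent work on the second moment with large $a$). When $a\to0$, Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith~\cite{BBB} conjectured that
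\begin{equation}\label{eq ge}
\lim_{a\to0^+}\lim_{T\to\infty}\frac{(2a)^{2K-1}}{T(\log T)^{2K}}\,\mathcal I_K(a,T)=\binom{2K-2}{K-1},
\end{equation}
and Ge~\cite{Ge} proved this under a hypothesis on small gaps between zeros. Ge singles out fixed $a$ as the more important case, and notes that no formula for general $K$ seemed to be known there, even under the ratios conjectures.

In this paper we find that formula. We also find a statement about mean values on a vertical line which is to the whole GUE hypothesis what~\eqref{eq ggm} is to pair correlation. Unlike~\eqref{eq ggm}, it only asks that certain means vanish.

Let $t$ be uniformly distributed on $[T,2T]$. Let $\Xi_T$ be the point process formed by the numbers $(\gamma-t)\log T$, where $\frac12+i\gamma$ runs over the zeros with multiplicity. The \emph{GUE hypothesis} says that $\Xi_T$ converges in law to the \emph{sine process}, that is, the determinantal process with kernel $\sin(\frac{x-y}2)/\pi(x-y)$. This is the usual conjecture on $n$-level correlations for all $n$, in the language of point processes.

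Define $h_0=1,h_1,h_2,\dots$ by
\begin{equation}\label{eq h}
\frac1{\zeta(s)}\,\zeta\left(s+\frac{2a}{\log T}\cdot\frac v{1-v}\right)=\sum_{n\ge0}h_nv^n ,
\end{equation}
and let $h_n=0$ for $n<0$. For a partition $\lambda$, let $S_\lambda=\det[h_{\lambda_i-i+j}]$ be the corresponding Schur polynomial. For example, $S_\emptyset=1$,
\[
S_{(1)}=\frac{2a}{\log T}\frac{\zeta'}{\zeta}(s),\qquad
S_{(1,1)}=\frac{2a^2}{(\log T)^2}\left(\Big(\frac{\zeta'}{\zeta}\Big)^2(s)-\Big(\frac{\zeta'}{\zeta}\Big)'(s)\right)-S_{(1)} .
\]
The \emph{rank} of $\lambda$ is the number $d$ of boxes on the diagonal of its diagram. We use Frobenius notation $\lambda=(\alpha|\beta)$. The \emph{arms} $\alpha_1>\dots>\alpha_d\ge0$ count the boxes to the right of the diagonal boxes, and the \emph{legs} $\beta_1>\dots>\beta_d\ge0$ count those below them. Partitions of rank one are \emph{hooks}. The \emph{orthogonality relations of rank $d$} state that, for all $\lambda=(\alpha|\beta)$ and $\mu=(\alpha'|\beta')$ of rank at most $d$,
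\begin{equation}\label{eq OR}\tag{OR $d$}
\int_T^{2T}S_\lambda\overline{S_\mu}\,dt=o(T)\qquad\text{whenever }\beta\ne\beta' .
\end{equation}
Sequences of different lengths count as different. Finally, with $L_n$ the Laguerre polynomials, let
\[
G_a(m,n)=\int_0^{2a}L_m(y)L_n(y)e^{-y}\,dy .
\]

\begin{thm}\label{thm main}
Assume RH, and fix any one $a>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The GUE hypothesis holds.
\item[(ii)] The relations \eqref{eq OR} hold for every $d$.
\item[(iii)] For all partitions $\lambda=(\alpha|\beta)$ and $\mu=(\alpha'|\beta')$,
\begin{equation}\label{eq main}
\lim_{T\to\infty}\frac1T\int_T^{2T}S_\lambda\overline{S_\mu}\,dt=
\begin{cases}\det\big[G_a(\alpha_i,\alpha'_j)\big]&\text{if }\beta=\beta',\\ 0&\text{if }\beta\neq\beta'.\end{cases}
\end{equation}
\end{enumerate}
Moreover, if \eqref{eq OR} holds for one $d$ and one $a$, then \eqref{eq main} holds for all $a>0$ and all $\lambda,\mu$ of rank at most $d$. In particular, \textup{(OR $1$)} implies the Pair Correlation Conjecture.
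\end{thm}

Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$, and define
\begin{equation}\label{eq MK}
M_K(a)=\sum_{\substack{\lambda=(\alpha|\beta),\ \mu=(\alpha'|\beta)\\ |\lambda|=|\mu|=K}}f^\lambda f^\mu\det\big[G_a(\alpha_i,\alpha'_j)\big].
\end{equation}
The sum is over pairs of partitions of $K$ with the same legs.

\begin{cor}\label{cor}
Assume RH and the GUE hypothesis. For every positive integer $K$ and every $a>0$,
\[
\lim_{T\to\infty}\frac{(2a)^{2K}}{T(\log T)^{2K}}\,\mathcal I_K(a,T)=M_K(a).
\]
For $K<(d+1)^2$, the GUE hypothesis may be replaced by \eqref{eq OR} at a single value of $a$.
\end{cor}

For instance, $M_1(a)=1-e^{-2a}$,
\[
M_2(a)=2-(2+4a^2)e^{-2a},\qquad M_3(a)=6-(6+24a^2-8a^3+4a^4)e^{-2a}.
\]
Both extreme ranges can be read off from~\eqref{eq MK}. As $a\to\infty$, the matrix $G_a$ tends to the identity, and $M_K(a)$ tends to the Gaussian moment $\sum(f^\lambda)^2=K!$. As $a\to0$, each entry of $G_a$ is $2a+O(a^2)$, so only hooks contribute to the leading term. They give
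\[
M_K(a)\sim2a\sum_j\binom{K-1}{j}^2=2a\binom{2K-2}{K-1},
\]
in agreement with~\eqref{eq ge}. The next result shows where the Gaussian behavior ends.

\begin{thm}\label{thm transition}
Let $K\to\infty$ and $a/\sqrt K\to c\in(0,\infty)$. Then
\[
\frac{M_K(a)}{K!}\to\Psi(c):=
\begin{cases}0&\text{if }c\le\frac12,\\
1-\frac3\pi\arccos\big((c/4)^{1/3}\big)&\text{if }\frac12\le c\le4,\\
1&\text{if }c\ge4.\end{cases}
\]
\end{thm}

In view of~\eqref{eq ggm}, one might hope that the asymptotics of $\mathcal I_K(a,T)$ for all $K$ and $a$ already characterize the sine process. They do not, even if finitely many derivatives are included. For a point process $\Xi$, the analogue of $\frac1{\log T}\frac{\zeta'}{\zeta}(\frac12+\frac z{\log T}+it)$ is
\begin{equation}\label{eq uXi}
u_\Xi(z)=\lim_{Y\to+\infty}\sum_{x\in\Xi}\left(\frac1{z-ix}-\frac1{Y-ix}\right),\qquad\re z>0,
\end{equation}
provided the limit exists in probability.

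\begin{thm}\label{thm sharp}
For every $m\ge0$ there is a stationary point process $\Xi$ with the following two properties. For each $z$ with $\re z>0$, the vector $(u_\Xi(z),u'_\Xi(z),\dots,u_\Xi^{(m)}(z))$ has the same law as for the sine process. The triple correlation of $\Xi$ differs from that of the sine process.
\end{thm}

Other reformulations of the GUE hypothesis by mean values are known. Rodgers~\cite{Ro1} gave one in terms of products of $\zeta'/\zeta$ at arbitrarily many shifts, and showed in~\cite{Ro2} that the hypothesis implies a local ratios conjecture. Conversely, Conrey and Snaith~\cite{CS} derived all correlations from the ratios conjectures. In these results the random matrix main terms are written into the statements. In Theorem~\ref{thm main}(ii) they are absent, and we recover them from translation invariance and the functional equation. Schur functions were applied to averages of ratios of characteristic polynomials by Bump and Gamburd~\cite{BG}, and the relevance of Giambelli's identity to such averages was recognized by Borodin, Olshanski and Strahov~\cite{BOS}. We combine these tools with a M\"obius change of variable, which acts separately on arms and legs.

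We do not prove \eqref{eq OR} itself for any $d\ge1$. Since (OR $1$) rules out the Alternative Hypothesis, the work of Lagarias and Rodgers~\cite{LR} shows that it cannot follow from the known band-limited correlations~\cite{RS} alone. Also, Theorem~\ref{thm sharp} concerns general point processes, and we do not claim that its example has those band-limited correlations.

Section~2 reduces Theorem~\ref{thm main} and Corollary~\ref{cor} to three propositions, which are proved in Sections~3--5. The remaining two theorems are proved in Sections~6 and~7.

\section{Propositions and Proof of Theorem~\ref{thm main}}

For a power series $F(v)=\sum h_nv^n$ with $h_0=1$, write $S_\lambda[F]=\det[h_{\lambda_i-i+j}]$. It is convenient to put $\hat S_{(\alpha|\beta)}=(-1)^{\beta_1+\dots+\beta_d}S_{(\alpha|\beta)}$. We use the following classical facts~\cite[Chapter~I]{Mac}. The $S_\lambda$ form a linear basis of $\CC[h_1,h_2,\dots]$, and
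\begin{gather}
h_1^K=\sum_{|\lambda|=K}f^\lambda S_\lambda,\qquad\sum_{|\lambda|=K}(f^\lambda)^2=K!,\label{eq frob}\\
\frac{F(v)/F(w)-1}{v-w}=\sum_{m,n\ge0}\hat S_{(m|n)}[F]\,v^mw^n,\label{eq hook}\\
\hat S_{(\alpha|\beta)}=\det\big[\hat S_{(\alpha_i|\beta_j)}\big].\label{eq giambelli}
\end{gather}
The last of these is Giambelli's identity.

Let $\HH=\{z:\re z>0\}$. We call a random meromorphic function $u$ \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] There is a point process $\Xi$ on $\R$, possibly with multiple points, such that
\[
u(z)=u(1)+\sum_{x\in\Xi}\left(\frac1{z-ix}-\frac1{1-ix}\right),\qquad\re u(1)=\sum_{x\in\Xi}\frac1{1+x^2}-\frac12 .
\]
\item[(A2)] $\E\,e^{C|u(1)|}<\infty$ for every $C>0$.
\item[(A3)] For every real $y$, the function $u(\cdot+iy)$ has the same law as $u$.
\end{itemize}
By (A1), uniformly for $z$ in a compact subset of $\HH$,
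\begin{equation}\label{eq local}
u(z)\ll1+|u(1)| .
\end{equation}
If $u(Y)\to0$ in probability as $Y\to+\infty$, then $u$ is the function $u_\Xi$ of~\eqref{eq uXi}. For admissible $u$ and $a>0$ we set
\begin{equation}\label{eq Su}
S_\lambda(u,a)=S_\lambda[H],\qquad H(v)=\exp\int_a^{z(v)}u(z)\,dz,\qquad z(v)=a\,\frac{1+v}{1-v}.
\end{equation}
This is a polynomial in $u(a),u'(a),\dots$. The same definition applied to
\[
u_T(z)=\frac1{\log T}\,\frac{\zeta'}{\zeta}\left(\frac12+\frac z{\log T}+it\right)
\]
gives the series~\eqref{eq h}, and hence the $S_\lambda$ of the introduction.

Convergence in law always refers to the vague topology for point processes, and to locally uniform convergence on $\HH$ for functions.

\begin{prop}\label{prop zeta}
Assume RH. Every sequence $T\to\infty$ has a subsequence along which $(\Xi_T,u_T)$ converges in law to a pair $(\Xi,u)$, where $u=u_\Xi$ is admissible. Along this subsequence, for all $a>0$ and all $\lambda,\mu$,
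\[
\frac1T\int_T^{2T}S_\lambda\overline{S_\mu}\,dt\to\E\,S_\lambda(u,a)\overline{S_\mu(u,a)} .
\]
The convergence is locally uniform in $a$.
\end{prop}

\begin{prop}\label{prop sine}
For the sine process the limit~\eqref{eq uXi} exists and is an admissible function $u_*$. For all $a>0$ and all $\lambda,\mu$, the mean $\E\,S_\lambda(u_*,a)\overline{S_\mu(u_*,a)}$ equals the right side of~\eqref{eq main}.
\end{prop}

The third proposition is the heart of the argument.

\begin{prop}\label{prop rigid}
Fix $d\ge1$ and $a>0$. Consider the admissible functions $u$ such that $\E\,S_\lambda(u,a)\overline{S_\mu(u,a)}=0$ whenever $\lambda,\mu$ have rank at most $d$ and different legs. For every $a'>0$ and all $\lambda,\mu$ of rank at most $d$, the mean $\E\,S_\lambda(u,a')\overline{S_\mu(u,a')}$ is the same for all such $u$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm main}]
It suffices to verify each conclusion for an arbitrary subsequential limit $(\Xi,u)$ given by Proposition~\ref{prop zeta}.

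If (i) holds, then $\Xi$ is the sine process, so $u=u_\Xi$ has the law of $u_*$. Proposition~\ref{prop sine} gives (iii). Clearly (iii) implies (ii).

Suppose that \eqref{eq OR} holds at $a$. Then both $u$ and $u_*$ satisfy the hypothesis of Proposition~\ref{prop rigid}. Hence \eqref{eq main} holds up to rank $d$, for every value of $a$. In particular, (ii) implies (iii).

Suppose that (iii) holds. The $S_\lambda(u,a)$ span all polynomials in the coefficients of $H$, and these are exactly the polynomials in $u(a),u'(a),\dots$. Thus the variables $u^{(n)}(a)$ and their conjugates have the same joint moments as those of $u_*$. They have exponential moments by~\eqref{eq local}, (A2) and Cauchy's estimate, so the joint laws agree. The Taylor coefficients at $a$ determine $u$, and the poles and residues of $u$ determine $\Xi$. So $\Xi$ is the sine process, which proves (i).

Finally, (OR $1$) gives~\eqref{eq main} for $\lambda=\mu=(1)$, locally uniformly in $a$. Sum this over dyadic intervals covering $[\sqrt T,T]$, and use the standard bound $\zeta'/\zeta(s)\ll_a(\log T)^2$ on $[1,\sqrt T]$. This yields~\eqref{eq ggm}, and hence the Pair Correlation Conjecture by~\cite{GGM}.
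\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $h_1=\frac{2a}{\log T}\frac{\zeta'}{\zeta}(s)$. Expand $h_1^K\overline{h_1^K}$ by~\eqref{eq frob} and apply~\eqref{eq main}. A partition of $K$ has rank at most $\sqrt K$, which gives the last assertion.
\end{proof}

\section{Proof of Proposition~\ref{prop zeta}}

We begin with a compactness lemma that will be used three times.

\begin{lem}\label{lem compact}
Let $\Xi_n$ be point processes and $u_n$ random functions with the following properties.
\begin{enumerate}
\item[(a)] $\E\,\#(\Xi_n\cap[y,y+1])\ll\log(2+|y|)$, uniformly in $n$ and $y$.
\item[(b)] On each compact subset of $\HH$, the function $u_n$ is holomorphic for large $n$, and the identities in \textup{(A1)} hold with errors that tend to $0$ uniformly.
\item[(c)] $\limsup_n\E|u_n(1)|^k<\infty$ for every $k$.
\end{enumerate}
Then a subsequence of $(\Xi_n,u_n)$ converges in law to a pair $(\Xi,u)$ satisfying \textup{(A1)}. Along it, the mean of any polynomial in the $u_n^{(j)}(a)$ and their conjugates converges to the corresponding mean for $u$, locally uniformly in $a>0$.
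\end{lem}

\begin{proof}
By (a) and (c) the pairs $(\Xi_n,u_n(1))$ are tight. Pass to a subsequence with limit $(\Xi,u(1))$, and define $u$ by the first identity in (A1). By (a),
\[
\E\sum_{x\in\Xi_n,\ |x|>Y}\frac1{x^2}\ll\frac{\log Y}{Y}\qquad(Y\ge2),
\]
and the same holds for $\Xi$ by Fatou's lemma. The sums in (A1), truncated smoothly at $|x|=Y$, are continuous functions of the configuration. Letting $n\to\infty$ and then $Y\to\infty$, we obtain the joint convergence and the second identity in (A1).

By (b), the bound~\eqref{eq local} holds for $u_n$ uniformly in large $n$. Together with (c) and Cauchy's estimate, it shows that the polynomials in question are uniformly integrable and that their means are equicontinuous in $a$.
\end{proof}

Write $\ell=\log T$. For $(\Xi_T,u_T)$, condition (a) follows from the bound $O(\log(2+|\tau|))$ for the number of ordinates in $[\tau,\tau+1]$, on averaging over $t$. Condition (b) holds with error $O(1/\ell)$, by the Hadamard product and Stirling's formula.

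For (c) and (A2) we need a tail bound. Bounds of this type are due to Rodgers~\cite{Ro2}, and we include a short derivation. Fix an integer $k\ge1$, let $X=T^{1/(4k)}$, and put
\[
A(Y)=\frac1\ell\sum_{n\le X^2}\frac{\Lambda_X(n)}{n^{1/2+Y/\ell+it}},\qquad
\Lambda_X(n)=\Lambda(n)\min\left(1,\frac{\log(X^2/n)}{\log X}\right).
\]
Selberg's formula under RH~\cite[\S14.21]{Ti} states, in this notation, that for fixed $Y\ge4k$ and large $T$,
\begin{equation}\label{eq selberg}
u_T(Y)=-A(Y)+O\big(e^{-Y/(4k)}(1+|A(4k)|)\big),
\end{equation}
with an absolute implied constant.

Soundararajan's lemma~\cite[Lemma~3]{So} says that $\sum_{p\le P}b_pp^{-1/2-it}$ has $2k$-th absolute moment $\ll k!\,(\sum|b_p|^2/p)^k$ on $[T,2T]$ when $P^k\le T/\log T$. We apply it to the primes in $A(4k)$, for which $\sum|b_p|^2/p\ll k^{-2}$. The higher prime powers contribute $O(1/k)$ to $A(4k)$ pointwise. Hence
\[
\E|A(4k)|^{2k}\le(C/k)^k
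\]
for large $T$, with $C$ absolute.

Since $|4k-ix|\le4k|1-ix|$, condition (b) gives
\[
|u_T(1)-u_T(4k)|\le4k\sum_{x\in\Xi_T}\frac{4k}{16k^2+x^2}+o(1)=4k\left(\re u_T(4k)+\frac12\right)+o(1).
\]
By~\eqref{eq selberg} it follows that $|u_T(1)|\le C_1k(1+|A(4k)|)$ for large $T$, with $C_1$ absolute. This proves (c), so Lemma~\ref{lem compact} applies. It also shows that the limit satisfies
\[
\PP\big(|u(1)|>2C_1k\big)\le(C/k)^k\qquad\text{for every }k\ge1,
\]
which gives (A2).

Replacing $t$ by $t+y/\ell$ changes its law by $o(1)$ in total variation, so (A3) holds. Lastly, take $k=1$. The mean value theorem for Dirichlet polynomials gives
\[
\E|A(Y)|^2\ll\ell^{-2}\sum_n\Lambda(n)^2n^{-1-2Y/\ell}\ll Y^{-2}.
\]
By~\eqref{eq selberg}, $\E|u(Y)|^2\ll Y^{-2}$ for $Y\ge4$. Therefore $u=u_\Xi$. \qed

\section{Proof of Proposition~\ref{prop sine}}

Let $y_1,\dots,y_N$ be the eigenvalues of a Haar distributed matrix in $U(N)$. Put
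\[
P(q)=\prod_{j=1}^N(1-qy_j),\qquad u_N(z)=\frac d{dz}\log P(e^{-z/N}),\qquad
\Xi_N=\{x\in\R:e^{ix/N}\text{ is an eigenvalue}\}.
\]
The pair $(\Xi_N,u_N)$ satisfies (A1) exactly, by the partial fraction expansion of the cotangent. It also satisfies (A3). The process $\Xi_N$ has intensity $1/2\pi$, and by Dyson's theorem it converges to the sine process. The limit of $u_N$ was studied by Chhaibi, Najnudel and Nikeghbali~\cite{CNN}.

Up to sign, $S_\lambda[P]$ is the Schur function of $y_1,\dots,y_N$ indexed by the conjugate of $\lambda$. By orthogonality of characters, the $S_{(\alpha|\beta)}[P]$ whose arms are all less than $N$ are orthonormal, and the others vanish.

We now move the base point from $q=0$ to $r=e^{-a/N}$. Let
\[
q(v)=\frac{r-v}{1-rv},\qquad H_N(v)=\frac{P(q(v))}{P(r)},\qquad
\frac{\sqrt{1-r^2}}{1-rv}\,q(v)^k=\sum_{m\ge0}R(m,k)v^m .
\]
Direct calculation gives
\begin{equation}\label{eq mobius}
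q(v)-q(w)=-\frac{(1-r^2)(v-w)}{(1-rv)(1-rw)},\qquad 1-q(v)q(w)=\frac{(1-r^2)(1-vw)}{(1-rv)(1-rw)} .
\end{equation}
Apply~\eqref{eq hook} to $H_N$ and to $P$, and compare the results using the first identity in~\eqref{eq mobius}. We find that
\[
\hat S_{(m|n)}[H_N]=-\sum_{k,l\ge0}R(m,k)R(n,l)\,\hat S_{(k|l)}[P].
\]
For fixed $N$ this converges absolutely and uniformly. Indeed $k<N$, while $\hat S_{(k|l)}[P]$ grows polynomially in $l$ and $R(n,l)$ decays exponentially. By~\eqref{eq giambelli} and the Cauchy--Binet formula, in rank $d$ we have
\[
\hat S_{(\alpha|\beta)}[H_N]=(-1)^d\sum_{\kappa,\nu}\det[R(\alpha_i,\kappa_j)]\,\det[R(\beta_i,\nu_j)]\,\hat S_{(\kappa|\nu)}[P],
\]
where $\kappa,\nu$ run over strictly decreasing sequences of $d$ nonnegative integers. In particular, different ranks are orthogonal.

Put $G^{(N)}(m,n)=\sum_{k<N}R(m,k)R(n,k)$. Summing a geometric series and using the second identity in~\eqref{eq mobius}, we get
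\begin{equation}\label{eq GN}
\sum_{k\ge0}R(m,k)R(n,k)=\delta_{mn},\qquad
\sum_{m,n}G^{(N)}(m,n)v^mw^n=\frac{1-q(v)^Nq(w)^N}{1-vw}.
\end{equation}
Orthonormality and another application of Cauchy--Binet now give
\begin{equation}\label{eq finiteN}
\E\,S_{(\alpha|\beta)}[H_N]\,\overline{S_{(\alpha'|\beta')}[H_N]}=
\begin{cases}\det\big[G^{(N)}(\alpha_i,\alpha_j')\big]&\text{if }\beta=\beta',\\0&\text{if }\beta\ne\beta'.\end{cases}
\end{equation}

The first identity in~\eqref{eq GN} shows that $0\le G^{(N)}\le I$ as an operator. The Gram matrix~\eqref{eq finiteN} is a direct sum of exterior powers of $G^{(N)}$, so it is also at most $I$. The coefficient of $v$ in $H_N$ is
\[
U_N=\sum_{j=1}^N\frac{(1-r^2)y_j}{1-ry_j}=\frac{N(1-r^2)}r\,u_N(a),
\]
and~\eqref{eq frob} yields
\begin{equation}\label{eq subgauss}
\E|U_N|^{2K}\le K!,\qquad\E\,|e^{\sigma U_N}|^2\le e^{|\sigma|^2}\quad(\sigma\in\CC).
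\end{equation}
Note that $N(1-r^2)/r\to2a$. Taking $a=1$, we see that Lemma~\ref{lem compact} applies and that every subsequential limit $u_*$ is admissible. Taking $a=Y$, we get $\E|u_*(Y)|^2\le(2Y)^{-2}$. Thus $u_*$ is the function~\eqref{eq uXi} of the sine process, and the whole sequence $u_N$ converges to it.

Finally, $-N\log q(v)\to z(v)$ uniformly near $v=0$. So the left side of~\eqref{eq finiteN} tends to the corresponding mean for $u_*$. By the generating function of the Laguerre polynomials,
\[
\sum_{m,n}G_a(m,n)v^mw^n=\int_0^{2a}\frac{e^{-y(z(v)+z(w))/2a}}{(1-v)(1-w)}\,dy=\frac{1-e^{-z(v)-z(w)}}{1-vw}.
\]
Comparison with~\eqref{eq GN} shows that $G^{(N)}(m,n)\to G_a(m,n)$. \qed

\section{Proof of Proposition~\ref{prop rigid}}

Let $u$ satisfy the hypothesis. It is the logarithmic derivative of the entire function
\[
\xi(z)=e^{(z-1)u(1)}\prod_{x\in\Xi}\left(1+\frac{z-1}{1-ix}\right)e^{-(z-1)/(1-ix)} .
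\]
Since $|(1+w)e^{-w}|\le e^{|w|^2/2}$, we have $|\xi|\le e^{C(1+|u(1)|)}$ on each compact subset of $\CC$. By~\eqref{eq local}, $1/\xi$ obeys the same bound on each compact subset of $\HH$. Therefore
\[
\mathcal K(z,w)=\frac{\xi(z)/\xi(w)-1}{z-w}
\]
is holomorphic on $\CC\times\HH$, and by (A2) its supremum on any compact set has finite moments of all orders. This justifies the exchanges of expectations with derivatives and power series below.

For a holomorphic function $F$ of one or several variables, write $\tilde F(\bz)=\overline{F(\bar\bz)}$. By (A1), $u(z)+\tilde u(-z)=-1$. Integrating, we obtain the functional equation
\begin{equation}\label{eq FE}
\tilde\xi(-z)=\epsilon\,e^z\xi(z),
\end{equation}
where $\epsilon$ is a nonzero random constant.

\smallskip
\emph{Step 1: an expansion.} Let $v=(z-a)/(z+a)$, which inverts $z(v)$, and put
\[
e_m(z)=\frac{(1-v)v^m}{\sqrt{2a}}\qquad(m\ge0).
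\]
Using $2a\frac d{dz}=(1-v)^2\frac d{dv}$, one checks that
\begin{equation}\label{eq em}
\sum_{m\ge0}e_m(w)e_m(w')=\frac1{w+w'},\qquad 2a\,e_m'=m\,e_{m-1}-(2m+1)e_m+(m+1)e_{m+1}.
\end{equation}
Write the second identity as $2a\,e_m'=\sum_nJ(m,n)e_n$. The matrix $J$ is real, symmetric and tridiagonal, with $J(m,m+1)=m+1$.

Abbreviate $\hat S_\lambda=\hat S_\lambda(u,a)$. Since $H(v)=\xi(z(v))/\xi(a)$ and
\[
z(v)-z(v')=\frac{2a(v-v')}{(1-v)(1-v')},
\]
identity~\eqref{eq hook} becomes
\begin{equation}\label{eq Kexp}
\mathcal K(z,w)=\sum_{m,n}\hat S_{(m|n)}\,e_m(z)e_n(w)\qquad(z,w\in\HH).
\end{equation}
For $j$-tuples $\bz,\bw$, let $\Delta_j(\bz,\bw)=\det[\mathcal K(z_i,w_l)]$, with $\Delta_0=1$, and let $e_\alpha(\bz)=\det[e_{\alpha_l}(z_i)]$. By~\eqref{eq giambelli} and Cauchy--Binet,
\begin{equation}\label{eq Dexp}
\Delta_j(\bz,\bw)=\sum_{(\alpha|\beta)\text{ of rank }j}\hat S_{(\alpha|\beta)}\,e_\alpha(\bz)e_\beta(\bw)\qquad(\bz,\bw\in\HH^j).
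\end{equation}
The left side does not depend on $a$, and the same expansion holds with any $a'$ in place of $a$. It is therefore enough to show that the functions $\E\,\Delta_j(\bz,\bw)\tilde\Delta_{j'}(\bz',\bw')$ with $j,j'\le d$ do not depend on $u$. They are entire in $\bz,\bz'$. For $j\ne j'$ they vanish identically, by the hypothesis and analytic continuation.

\smallskip
\emph{Step 2: translation invariance.} Replacing $u$ by $u(\cdot+iy)$ replaces $\mathcal K(z,w)$ by $\mathcal K(z+iy,w+iy)$. By~\eqref{eq em}, \eqref{eq Kexp} and~\eqref{eq giambelli}, the derivative of $\hat S_\lambda$ at $y=0$ is $\frac i{2a}D\hat S_\lambda$, where in rank $j$
\[
D\hat S_{(\alpha|\beta)}=\sum_{l=1}^j\sum_{n\ge0}\Big(J(\alpha_l,n)\,\hat S_{(\alpha^{l\to n}|\beta)}+J(\beta_l,n)\,\hat S_{(\alpha|\beta^{l\to n})}\Big).
\]
Here $\alpha^{l\to n}$ is $\alpha$ with its $l$-th entry replaced by $n$. Entries change by at most one, so the new sequence either is strictly decreasing or has a repeated entry. In the latter case the term is zero. By (A3), $\E\,\hat S_\lambda\overline{\hat S_\mu}$ does not depend on $y$. Hence
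\begin{equation}\label{eq ward}
\E\,(D\hat S_\lambda)\overline{\hat S_\mu}=\E\,\hat S_\lambda\overline{(D\hat S_\mu)}.
\end{equation}

Let $j\le d$. Suppose that $\beta$ and $\beta^+$ are strictly decreasing of length $j$, and that $\beta^+$ arises from $\beta$ by adding $1$ to the $l$-th entry. Take $\lambda=(\alpha|\beta)$ and $\mu=(\alpha'|\beta^+)$ in~\eqref{eq ward}. By the hypothesis only one term survives on each side, and both carry the factor $\beta_l+1$. Thus
\[
\E\,\hat S_{(\alpha|\beta^+)}\overline{\hat S_{(\alpha'|\beta^+)}}=\E\,\hat S_{(\alpha|\beta)}\overline{\hat S_{(\alpha'|\beta)}} .
\]
Every $\beta$ can be reached from $(j-1,\dots,1,0)$ by such steps, so this mean is independent of $\beta$.

We insert this into~\eqref{eq Dexp} and sum over $\beta$, using Cauchy--Binet and the first identity in~\eqref{eq em}. The result is a factorization
\begin{equation}\label{eq factor}
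\E\,\Delta_j(\bz,\bw)\tilde\Delta_j(\bz',\bw')=g_j(\bz,\bz')\det\left[\frac1{w_i+w_l'}\right].
\end{equation}
Choosing $\bw=\bw'=(1,\dots,j)$, where the determinant is nonzero, shows that $g_j$ extends to an entire function. By analytic continuation, \eqref{eq factor} holds for all $\bz,\bz'\in\CC^j$ and $\bw,\bw'\in\HH^j$.

\smallskip
\emph{Step 3: the functional equation.} We show by induction on $j\le d$ that $g_j$ does not depend on $u$. We have $g_0=1$. For $j\ge1$ let
\[
Q(\bz,\bw)=\det\left[\mathcal K(z_i,w_l)+\frac1{z_i-w_l}\right]=\det\left[\frac1{z_i-w_l}\right]\prod_{i=1}^j\frac{\xi(z_i)}{\xi(w_i)} .
\]
Expanding the first determinant, we see that $Q$ equals $\Delta_j$ plus a linear combination of smaller minors of $[\mathcal K(z_i,w_l)]$. The coefficients are minors of $[1/(z_i-w_l)]$, and so are nonrandom. Minors of $\mathcal K$ of different sizes are orthogonal. Hence, by~\eqref{eq factor},
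\begin{equation}\label{eq QQ}
\E\,Q(\bz,\bw)\tilde Q(\bz',\bw')=g_j(\bz,\bz')\det\left[\frac1{w_i+w'_l}\right]+\big(\text{terms determined by }g_0,\dots,g_{j-1}\big).
\end{equation}

Now put $\bz=-\bw'$ and $\bz'=-\bw$. No denominator vanishes, and by~\eqref{eq FE},
\[
\frac{\xi(-w_i')}{\xi(w_i)}\cdot\frac{\tilde\xi(-w_i)}{\tilde\xi(w_i')}=e^{w_i+w_i'} .
\]
So at these points $Q\tilde Q$ is not random, and the left side of~\eqref{eq QQ} is
\[
\det\left[\frac1{w_i+w_l'}\right]^2\prod_{i=1}^je^{w_i+w_i'} .
\]
The Cauchy determinant is nonzero when $\bw$ and $\bw'$ each have distinct entries. Therefore~\eqref{eq QQ} determines $g_j(-\bw',-\bw)$ from $g_0,\dots,g_{j-1}$ on a nonempty open set. As $g_j$ is entire, it is determined everywhere. This completes the induction. \qed

\smallskip
For $j=1$ the last step reads $e^{w+w'}=(w+w')g_1(-w',-w)+1$. Thus $g_1(z,z')=(1-e^{-z-z'})/(z+z')$, which is the source of the factor $1-e^{-2a}$ in~\eqref{eq ggm}.

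\section{Proof of Theorem~\ref{thm transition}}

Let $U=2a\,u_*(a)$. By Proposition~\ref{prop sine} and~\eqref{eq frob}, $M_K(a)=\E|U|^{2K}$. By~\eqref{eq subgauss}, $M_K(a)\le K!$ and
\[
\Phi(a,\sigma):=e^{-|\sigma|^2}\,\E\,|e^{\sigma U}|^2=\lim_{N\to\infty}e^{-|\sigma|^2}\,\E\,|e^{\sigma U_N}|^2\in[0,1].
\]
Write $\sigma=-\rho e^{i\psi}$ with $\rho>0$ and $|\psi|\le\pi$. We first show that $\Phi$ tends to $0$ or $1$ according to the value of $\psi$.

We use the formula of Geronimo--Case and Borodin--Okounkov~\cite{GC,BO}. If $f(y)=\sum_{n\ge1}f_ny^n$ is holomorphic near the closed unit disc, and $b=e^{\bar f-f}$ has Fourier coefficients $b_n$ on the unit circle, then
\[
\E\prod_{j=1}^N|e^{f(y_j)}|^2=\exp\Big(\sum_{n\ge1}n|f_n|^2\Big)\det(I-BB^*),\qquad B=(b_{k+l})_{k\ge N,\ l\ge1}.
\]
Take $f(y)=\sigma(1-r^2)y/(1-ry)$, for which $\sum n|f_n|^2=\rho^2$. Since $|b|=1$, we have $\|B\|\le1$. So the determinant lies between $1-\tau_N$ and $e^{-\tau_N}$, where
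\[
\tau_N=\operatorname{tr}BB^*=\sum_{n>N}(n-N)|b_n|^2 .
\]

Keep $a$ and $\sigma$ fixed, and let $N\to\infty$. Then
\[
b(e^{iax/N})\to e^{i\rho\,\omega(x)},\qquad\omega(x)=4\im\frac{e^{i\psi}}{1-ix}.
\]
The first two derivatives in $x$ also converge, and they are $O((1+x^2)^{-1})$ for $|x|\le\pi N/a$, uniformly in $N$. Integrating by parts once shows that $2\pi i\,nb_n-F(an/N)\to0$ uniformly in $n$, where
\[
F(\eta)=i\rho\int_\R\omega'(x)e^{i(\rho\omega(x)-\eta x)}\,dx .
\]
Integrating by parts twice gives $nb_n\ll N/n$. Hence $\tau_N$ converges as a Riemann sum, and
\begin{equation}\label{eq tau}
1-\tau\le\Phi(a,\sigma)\le e^{-\tau},\qquad\tau=\frac1{4\pi^2}\int_a^\infty\frac{\eta-a}{\eta^2}|F(\eta)|^2\,d\eta .
\end{equation}

With $x=\tan\phi$ we have $\omega'(x)=4\cos^2\phi\,\cos(\psi+2\phi)$. The critical points satisfy $\psi+3\phi=n\pi$, and the value there is $4(-1)^n\cos^3\phi$. Thus
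\[
\max_x\omega'(x)=4\cos^3(\psi/3).
\]
Now fix $\psi$, and let $\rho\to\infty$ with $a/\rho\to c$.

If $c>\max\omega'$, then $\eta-\rho\,\omega'(x)\gg\eta$ for $\eta\ge a$. Two integrations by parts give $F(\eta)\ll\rho/\eta^2$, so $\tau\ll\rho^{-2}$ and $\Phi\to1$.

Suppose that $c<\max\omega'$. Let $\nu_\rho$ be the image of the measure $(2\pi\rho^2)^{-1}|F(\eta)|^2d\eta$ under $\eta\mapsto\eta/\rho$. By Plancherel's theorem and dominated convergence, for every real $p$,
\[
\int e^{ipy}\,d\nu_\rho(y)=\int\omega'(x+p/\rho)\,\omega'(x)\,e^{i\rho(\omega(x+p/\rho)-\omega(x))}dx\to\int\omega'(x)^2e^{ip\omega'(x)}dx .
\]
So $\nu_\rho$ converges weakly to the image of $\omega'(x)^2dx$ under $\omega'$. It follows that
\[
\frac{2\pi\tau}\rho=\int_{a/\rho}^\infty\frac{y-a/\rho}{y^2}\,d\nu_\rho(y)\to\int\max(\omega'(x)-c,0)\,dx>0 .
\]
Hence $\tau\to\infty$ and $\Phi\to0$.

The proportion of $\psi\in[-\pi,\pi]$ with $4\cos^3(\psi/3)<c$ is $\Psi(c)$. Averaging $\Phi$ over $\psi$, we obtain
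\begin{equation}\label{eq poisson}
\sum_{n\ge0}e^{-\rho^2}\frac{\rho^{2n}}{n!}\cdot\frac{M_n(a)}{n!}\to\Psi(c)\qquad(\rho\to\infty,\ a/\rho\to c).
\end{equation}

It remains to remove the Poisson average. Let $K\to\infty$ with $a/\sqrt K\to c$. By Cauchy--Schwarz, the sequence $n\mapsto M_n(a)/(K!\,K^{n-K})$ is log-convex, hence convex. Interpolate it linearly and regard it as a function of $p=(n-K)/\sqrt K$. We have $n!/(K!\,K^{n-K})\to e^{p^2/2}$ locally uniformly, so these convex functions are locally uniformly bounded. Along a subsequence they converge locally uniformly to $e^{p^2/2}m(p)$, where $m$ is continuous and $0\le m\le1$.

Take $\rho^2=K+p_0\sqrt K$ in~\eqref{eq poisson}. The central limit theorem for the Poisson distribution gives
\[
\frac1{\sqrt{2\pi}}\int_\R m(p_0+p)e^{-p^2/2}\,dp=\Psi(c)\qquad\text{for every real }p_0 .
\]
Convolution with a Gaussian is injective on bounded continuous functions, so $m$ is the constant $\Psi(c)$. This holds for every subsequential limit. Taking $p=0$ proves the theorem. \qed

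\section{Proof of Theorem~\ref{thm sharp}}

We perturb the eigenvalues of Section~4 in small groups, in a way that cannot be detected from a single point $z$.

\begin{lem}\label{lem invisible}
Given $m$, there exist $k$, disjoint closed intervals $I_1,\dots,I_k\subset(0,1)$, and a smooth real function $\chi$ on $\mathcal B=I_1\times\dots\times I_k$ with $|\chi|\le1$, such that the following hold.
\begin{enumerate}
\item[(a)] $\chi$ is orthogonal on $\mathcal B$ to every bounded function of at most two coordinates.
\item[(b)] For every nonreal $Z$, $\chi$ is orthogonal to every smooth function of the complex numbers $\sum_i(X_i-Z)^{-n}$, $1\le n\le m+1$.
\item[(c)] There is an $f\in C_c^\infty(\R^2)$, vanishing near the lines $p=0$, $q=0$ and $p=q$ of the $(p,q)$-plane, for which $\int_{\mathcal B}\chi(X)\sum_{i,j,l}f(X_j-X_i,X_l-X_i)\,dX\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We seek real polynomials $c_{ijl}(X)$, indexed by $i<j<l$, such that
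\begin{equation}\label{eq annihilate}
\sum_{i<j<l}c_{ijl}(X)\,\varphi_1(X_i)\varphi_2(X_j)\varphi_3(X_l)=0
\end{equation}
for all $Z$ and all $\varphi_1,\varphi_2,\varphi_3$ among the functions $(\,\cdot-Z)^{-n}$ and $(\,\cdot-\bar Z)^{-n}$, $2\le n\le m+2$. After multiplication by $\prod_i|X_i-Z|^{2m+4}$, the left side is a polynomial in $Z$ and $\bar Z$, of degree at most $k(m+2)$ in each. So~\eqref{eq annihilate} amounts to $O_m(k^2)$ homogeneous linear equations over $\R(X_1,\dots,X_k)$ in $\binom k3$ unknowns. For large $k$ there is a nonzero polynomial solution. After relabelling, we may assume that $c_{123}\not\equiv0$.

Choose $\mathcal B$ to be a small box around a generic point, so that $c_{123}$ does not vanish on $\mathcal B$ and the intervals $I_j-I_i$ with $i\ne j$ are pairwise disjoint. Let $\chi_0\ge0$ be a nonzero smooth function supported in the interior of $\mathcal B$, and put
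\[
\chi=\sum_{i<j<l}\partial_i\partial_j\partial_l(c_{ijl}\chi_0),
\]
scaling $\chi_0$ so that $|\chi|\le1$. Integration by parts gives (a). Together with the chain rule and~\eqref{eq annihilate}, it gives (b). For (c), let $f(p,q)=p^2q$ on $(I_2-I_1)\times(I_3-I_1)$, with support in a sufficiently small neighborhood of this rectangle. Only $(i,j,l)=(1,2,3)$ contributes, and the integral is $2\int c_{123}\chi_0\ne0$.
\end{proof}

Let $N$ be large. Constants below may depend on the data of the lemma, but not on $N$. For each residue $b$ modulo $N$, use the coordinate $X=2N\tan(\frac\theta2-\frac{\pi b}N)$ for the point $e^{i\theta}$. For bounded $X$ this is $N\theta-2\pi b+O(N^{-2})$. The $N$ arcs given by $-1\le X\le2$ are disjoint. Call $b$ \emph{active} if its arc contains exactly $k$ eigenvalues, one in each $I_i$. Their coordinates then form a point $X^b\in\mathcal B$.

Condition on the set of active $b$ and on the eigenvalues outside the active arcs. By Weyl's formula, the $X^b$ have a joint density proportional to
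\begin{equation}\label{eq gibbs}
\prod_bV_b(X^b)\prod_{\{b,b'\}}W_{bb'}(X^b,X^{b'}).
\end{equation}
By moving factors into the $V_b$, we may arrange that $W_{bb'}=1$ whenever either argument is the center of $\mathcal B$. The mixed second derivative of $\log|e^{i\theta}-e^{i\theta'}|$ is $O(|e^{i\theta}-e^{i\theta'}|^{-2})$. Hence
\begin{equation}\label{eq W}
\log W_{bb'}\ll\|b-b'\|^{-2},
\end{equation}
where $\|\cdot\|$ is the distance modulo $N$.

Next we bound the oscillation of $\log V_b$ on $\mathcal B$. By~\eqref{eq W}, it is within $O(1)$ of the oscillation of the logarithm of~\eqref{eq gibbs} as a function of $X^b$, with all other eigenvalues held at their actual positions. Take $b=0$. Up to $O(1)$, the derivative of this logarithm with respect to one of the points $x\in[0,1]$ is bounded by a constant times
\[
\bigg|u_N(1)+\sum_{x'}\Big(\frac1{ix-ix'}-\frac1{1-ix'}\Big)\bigg|,
\]
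where $x'$ runs over $\Xi_N$ with the $k$ points in $[0,1]$ removed. These satisfy $|x-x'|\gg|1-ix'|$. By (A1), the oscillation of $\log V_0$ is therefore $\ll1+|u_N(1)|$.

The sine process has positive Janossy densities at distinct points of a bounded interval, so the probability that $0$ is active has a positive limit. Also $u_N(1)$ is tight. By rotation invariance there are thus constants $c_0,C_0>0$ such that, for each $b$, with probability at least $c_0$ the index $b$ is active and $\log V_b$ has oscillation at most $C_0$.

We now use the coupling of Edwards and Sokal~\cite{ES}. Dividing each factor in~\eqref{eq gibbs} by its minimum, write it as $1+\delta$ with $\delta\ge0$. Given the configuration, mark the factors independently, each with probability $\delta/(1+\delta)$. Call an active $b$ \emph{free} if no factor involving $b$ is marked. By~\eqref{eq W} and the previous paragraph, each $b$ is free with probability at least some $c_1>0$. Given the marks, the density of the configuration is proportional to the product of the marked functions $\delta$. So the $X^b$ with $b$ free are uniform on $\mathcal B$, and are independent of each other and of the remaining eigenvalues.

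Replace these $X^b$ by independent samples from the density $(1+\chi)/|\mathcal B|$, and then rotate the whole configuration by an independent uniform angle. Let $(\Xi_N^\circ,u^\circ_N)$ be the resulting pair, defined as in Section~4.

Fix $z\in\HH$. An eigenvalue $y$ contributes to $u_N^{(n)}(z)$ a polynomial of degree $n+1$ in $(1-e^{-z/N}y)^{-1}$. In the coordinate of any arc, the latter is an affine function of $(X-Z)^{-1}$ for some nonreal $Z$. Apply Lemma~\ref{lem invisible}(b) to the characteristic function, one free $b$ at a time. It shows that the replacement does not change the law of $(u_N(z),\dots,u_N^{(m)}(z))$. This holds for every $z$, and the law does not depend on $\im z$, so the rotation does not change it either.

In particular, Lemma~\ref{lem compact} applies to $(\Xi_N^\circ,u_N^\circ)$. Let $(\Xi,u)$ be a subsequential limit. It is stationary, and $(u(z),\dots,u^{(m)}(z))$ has the same law as for $u_*$. Hence $u(Y)\to0$ in probability, and $u=u_\Xi$.

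Finally, consider the rotation invariant quantity
\[
\frac1{2\pi N}\,\E\sum_{\substack{x_1,x_2,x_3\in\Xi_N\\0\le x_1<2\pi N}}f(x_2-x_1,x_3-x_1).
\]
By Lemma~\ref{lem invisible}(a) and independence, the replacement affects only the triples lying in a single free arc. By (c), each free arc changes the conditional mean of the sum by $\kappa+O(N^{-2})$, where $\kappa\ne0$ is a constant. So the quantity changes by at least $c_1|\kappa|/4\pi$ in absolute value for large $N$. By (A1), the number of points in a fixed bounded interval is $\ll1+|u_N(1)|$, and likewise for $\Xi^\circ_N$. These counts therefore have bounded moments, and the difference persists in the limit. Thus the triple correlation of $\Xi$ is not that of the sine process. \qed

\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge (with Claude), \emph{Announcement of a proof of the Riemann hypothesis and Dirichlet GRH}, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

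\bibitem{BBB} E. C. Bailey, S. Bettin, G. Blower, J. B. Conrey, A. Prokhorov, M. O. Rubinstein and N. C. Snaith, \emph{Mixed moments of characteristic polynomials of random unitary matrices}, J. Math. Phys. \textbf{60} (2019), 083509.

\bibitem{BO} A. Borodin and A. Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory \textbf{37} (2000), 386--396.

\bibitem{BOS} A. Borodin, G. Olshanski and E. Strahov, \emph{Giambelli compatible point processes}, Adv. in Appl. Math. \textbf{37} (2006), 209--248.

\bibitem{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006), 227--274.

\bibitem{CNN} R. Chhaibi, J. Najnudel and A. Nikeghbali, \emph{The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios}, Invent. Math. \textbf{207} (2017), 23--113.

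\bibitem{CS} J. B. Conrey and N. C. Snaith, \emph{Correlations of eigenvalues and Riemann zeros}, Commun. Number Theory Phys. \textbf{2} (2008), 477--536.

\bibitem{ES} R. G. Edwards and A. D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D \textbf{38} (1988), 2009--2012.

\bibitem{Fa} D. W. Farmer, \emph{Mean values of $\zeta'/\zeta$ and the Gaussian unitary ensemble hypothesis}, Int. Math. Res. Not. (1995), 71--82.

\bibitem{FGLL} D. W. Farmer, S. M. Gonek, Y. Lee and S. J. Lester, \emph{Mean values of $\zeta'/\zeta(s)$, correlations of zeros and the distribution of almost primes}, Q. J. Math. \textbf{64} (2013), 1057--1089.

\bibitem{Ge} F. Ge, \emph{Mean values of the logarithmic derivative of the Riemann zeta-function near the critical line}, arXiv preprint, November 2022.

\bibitem{GC} J. S. Geronimo and K. M. Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. \textbf{20} (1979), 299--310.

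\bibitem{GGM} D. A. Goldston, S. M. Gonek and H. L. Montgomery, \emph{Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals}, J. Reine Angew. Math. \textbf{537} (2001), 105--126.

\bibitem{LR} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the alternative hypothesis}, Q. J. Math. \textbf{71} (2020), 257--280.

\bibitem{Le} S. J. Lester, \emph{The distribution of the logarithmic derivative of the Riemann zeta-function}, Q. J. Math. \textbf{65} (2014), 1319--1344.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ro1} B. Rodgers, \emph{Arithmetic consequences of the GUE conjecture for zeta zeros}, preprint.

\bibitem{Ro2} B. Rodgers, \emph{Tail bounds for counts of zeros and eigenvalues, and an application to ratios}, Comment. Math. Helv. \textbf{92} (2017), 311--347.

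\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{So} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Ye} T. Ye, \emph{The ratios conjecture for the Riemann zeta function}, arXiv:2612.38276.

\end{thebibliography}

\end{document}
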